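# Flat and wild limit knots of hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a codimension two sphere be the limit set of a quasiconvex subgroup in a hyperbolic group with sphere boundary. We prove that either it is the standard sphere, or it is wild at every point and its complement is not finitely dominated. We also answer a question of Farrell and Lafont. In every dimension at least six, there is a closed piecewise hyperbolic locally CAT(−1) manifold containing a *locally flat* totally geodesic submanifold whose sphere at infinity is knotted. This cannot happen if the piecewise hyperbolic structure is PL.

## 1. Introduction

Let Γ be a hyperbolic group with ∂Γ ≅ Sⁿ⁺², n ≥ 1, and let Λ be a quasiconvex subgroup with limit set K ≅ Sⁿ. We call K a *limit knot* and write Ω = ∂Γ∖K. The knot is *flat* if (∂Γ, K) is homeomorphic to the standard pair.

### Previous results

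- Farrell and Lafont [FL, Theorem 1.1] proved, for n ≠ 3, that if Ω is not homeomorphic to S¹×ℝⁿ⁺¹, then K is nowhere locally flat. This leaves open whether a limit knot with standard complement can be wild. It also leaves open whether Ω can have the homotopy type of a nontrivial tame knot complement.
- They constructed knotted examples for n ≥ 5 [FL, Theorem 1.2]. Davis, Januszkiewicz and Lafont [DJL] gave a CAT(0) analogue in dimension four. Both constructions use a totally geodesic submanifold that is *locally knotted*. The second question of [FL, §5] asks whether a locally flat totally geodesic submanifold of a compact piecewise hyperbolic locally CAT(−1) manifold can have a knotted limit sphere.
- For quasifuchsian surface groups of Möbius transformations of S³, the limit circle is unknotted or has infinitely generated knot group; see [Ka, §9].
- In codimension one, Bregman and Incerti-Medici [BI, Proposition 6.6] characterize local flatness of a limit sphere by simple connectivity of its complementary components.

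### New results

**Theorem A.** *For a limit knot K of any dimension n ≥ 1, the following are equivalent.*

1. *K is flat.*
2. *K is locally flat at some point.*
3. *Ω is homotopy equivalent to S¹.*
4. *Ω is dominated by a finite complex.*

This contains [FL, Theorem 1.1] and includes the missing case n = 3. The main new content is (4) ⇒ (3) ⇒ (1), where no tameness is assumed. The groups may have torsion.

The *link* of a point in a piecewise hyperbolic or spherical complex is its space of directions. A point of a d-dimensional complex is *regular* if its link is a PL (d−1)-sphere, and *singular* otherwise. "Totally geodesic" means locally convex.

**Theorem B.** *For every n ≥ 3 there is a closed topological (n+3)-manifold X with a piecewise hyperbolic locally CAT(−1) metric, an isometric involution τ, and a component Y of Fix(τ), such that:*

1. *Y is a totally geodesic (n+1)-manifold. At every y ∈ Y, the pair of links in X and Y is the standard PL pair (Sⁿ⁺², Sⁿ), and τ is locally linear at y.*
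2. *∂X̃ ≅ Sⁿ⁺² and ∂Ỹ ≅ Sⁿ.*
3. *π₁(∂X̃∖∂Ỹ) is not finitely generated. Hence ∂Ỹ is knotted and wild at every point.*

This answers the question of [FL] affirmatively; I know of no earlier answer. It also lowers the range n ≥ 5 of their examples to n ≥ 3. The singular set of X consists of finitely many circles disjoint from Y. Some singular points are necessary:

**Theorem C.** *Let X be a closed piecewise hyperbolic locally CAT(−1) (n+3)-manifold, n ≥ 1, all of whose points are regular. Let Y be a closed, connected, locally flat, totally geodesic submanifold of codimension two with ∂Ỹ ≅ Sⁿ. Then ∂Ỹ is flat in ∂X̃ ≅ Sⁿ⁺².*

Triangulated 4-manifolds are PL, so the answer to the question is negative for n = 1. I do not settle the non-PL case n = 2.

The idea of Theorem B is to encircle Y by a singular circle whose normal link is a homology sphere with nontrivial monodromy. Homology spheres were used as edge links in [DJ, §5]. Our gluing adapts strict hyperbolization [CD] and Davis's reflection trick [D].

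## 2. Quoted results

**(F1) Local flatness.** Let K ⊂ Sⁿ⁺² be an embedded n-sphere. Suppose every neighbourhood U of every x ∈ K contains a neighbourhood V of x such that V∖K → U∖K kills all πₖ, k ≥ 2, and all loops of linking number zero with K. Then K is locally flat. See [Ca] for n = 1, [FQ, 9.3A] for n = 2, and [Ch] for n ≥ 3.

**(F2) Unknotting.** A locally flat Sⁿ ⊂ Sⁿ⁺² whose complement is a homotopy circle is flat. See [P] for n = 1, [FQ, 11.7A] for n = 2, and [St] for n ≥ 3. Locally flat codimension two submanifolds have normal bundles [KS], [FQ, 9.3].

**(F3) Boundaries.** Let E be a sufficiently large Rips complex of a hyperbolic group, or the universal cover of a finite locally CAT(−1) complex. Then Ē = E ∪ ∂E is a compact, contractible, finite-dimensional ANR, and ∂E is a Z-set [BM], [BLW, §2]. If E covers a closed d-manifold, then ∂E is a homology (d−1)-manifold with the homology of a sphere [B, Theorem 2.8].

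**(F4) PL geometry.** In a CAT(1) piecewise spherical PL manifold, open balls of radius π are open cells. A CAT(−1) piecewise hyperbolic PL manifold has sphere boundary. See [DJ, §3] and [D, Appendix I.8].

**(F5) Cell-like sets.** A map of finite-dimensional compacta with cell-like fibres is a shape equivalence [Sh]. Let Ψ be an upper semicontinuous set-valued map from a finite polyhedron to an ANR, with cell-like values. Then Ψ has *approximate selections*: continuous maps whose graphs lie in any prescribed neighbourhood of its graph [GGK].

**(F6) Local Hurewicz theorem.** A finite-dimensional compactum that is LC¹ and cohomologically locally connected over ℤ is an ANR [H]. (The theorem is stated there for Čech homology. The cohomological hypothesis implies the homological one by universal coefficients applied to nerves.)

**(F7) Manifold recognition.** Quinn's index ι of connected ANR homology manifolds is multiplicative and is unchanged on passing to connected open subsets. In dimensions at least five, such a space is a manifold if and only if ι = 1 and it has the disjoint discs property [Q], [E]. A polyhedral homology manifold of dimension at least five with simply connected vertex links is a manifold [E].

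## 3. Proof of Theorem A

The group Λ acts properly and cocompactly on Ω [Sw]. The convergence property gives:

> (∗) If gᵢ ∈ Λ tend to x ∈ K, then gᵢC → x for every compact C ⊂ Ω.

The implications (1) ⇒ (2) and (3) ⇒ (4) are trivial.

For (2) ⇒ (3) we follow [FL]. Take a flat chart U, so that U∖K ≃ S¹. By (∗), every compact subset of Ω has a translate in U∖K. Hence Ω is aspherical and π₁Ω is abelian. Alexander duality gives H₁Ω = ℤ, so Ω ≃ S¹.

The remaining implications rest on the next lemma.

**Lemma 3.1.** *Suppose Ω is finitely dominated. For every x ∈ K and every open neighbourhood U of x, there are a smaller neighbourhood V, a map r: Ω → U∖K, and homotopies*

- *from id to r, in Ω;*
- *from the inclusion V∖K → U∖K to the restriction of r, in U∖K.*

*On V∖K these two homotopies are homotopic in Ω relative to their ends.*

*Proof.* Choose a homotopy hₛ: Ω → Ω with h₀ = id and with h₁(Ω) contained in a compact set C. Put $h^g_s=gh_sg^{-1}$ for g ∈ Λ.

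Choose a compactly supported continuous u: Ω → [0,1] such that the translates of u⁻¹(1) cover Ω. For z ∈ Ω define p(z): Λ → [0,1] by p(z)(g) = u(g⁻¹z).

Let 𝓡 be the space of functions t: Λ → [0,1] with maximum 1 and support of diameter at most m. Normalizing sums identifies 𝓡 with a Rips complex. Take m so large that p(Ω) ⊂ 𝓡 and (F3) applies.

Fix any total order on Λ. For t in the cone [0,1]·𝓡, let Φₜ: Ω → Ω be the composite of the maps $h^g_{t(g)}$ in this order. It is jointly continuous in t and the point of Ω, and Φ₀ = id.

There is a compact C′ ⊂ Ω such that

$$\Phi_t(\Omega)\subset gC' \quad (t\in\mathcal R,\ g\in\operatorname{supp}t),$$

$$\Phi_{sp(z)}(z)\in gC' \quad (0\le s\le1,\ g\in\operatorname{supp}p(z)).$$

To see this, conjugate by g⁻¹. Only boundedly many factors occur, all indexed by the ball of radius m about 1. In the first case, one factor has parameter 1 and so has image in one of finitely many translates of C. In the second case, we start in supp u. Applying finitely many homotopies boundedly many times, in any order, keeps a compact set inside a compact set.

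By (∗), it follows that Φₜ(Ω) → x as t → x. Likewise, as z → x, we have p(z) → x, and the track $\{\Phi_{sp(z)}(z):0\le s\le 1\}$ tends to x.

Choose a neighbourhood W of x in 𝓡 ∪ K with Φₜ(Ω) ⊂ U for all t ∈ W ∩ 𝓡. By (F3) there is a smaller W′ such that W′ ∩ 𝓡 contracts in W ∩ 𝓡 to a point t₀. Choose V so that, for z ∈ V∖K, we have p(z) ∈ W′ and the track of z lies in U.

Set $r=\Phi_{t_0}$. The first homotopy is $\Phi_{st_0}$. For the second, evaluate Φₜ(z) while t runs linearly from 0 to p(z) and then along the contraction to t₀. The last assertion holds because the parameter cone is contractible. ∎

**(3) ⇒ (1).** By the lemma, V∖K → U∖K factors up to homotopy through the inclusion V∖K → Ω ≃ S¹. So (F1) applies, and then (F2) shows that K is flat.

**(4) ⇒ (3).** We show that Ω satisfies Poincaré duality in dimension one. This is analogous to the Quinn–Gottlieb theorem on fibrations of Poincaré spaces, but needs no quotient manifold.

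Let 𝒜 be any local system of abelian groups on Ω. Lemma 3.1 shows that, for each x ∈ K, restriction

$$H^*(\Omega;\mathcal A)\longrightarrow \varinjlim_{U\ni x}H^*(U\setminus K;\mathcal A)$$

is an isomorphism. The first homotopy gives injectivity and the second gives surjectivity. Their compatibility ensures that the identifications of coefficients agree.

Let j: Ω → ∂Γ be the inclusion. Checking on stalks, the natural map from the constant complex on K with value RΓ(Ω;𝒜) to $(Rj_*\mathcal A)|_K$ is therefore a quasi-isomorphism. Since K ≅ Sⁿ, the exact sequence for the decomposition ∂Γ = Ω ⊔ K becomes

$$\cdots\to H^k(\Omega;\mathcal A)\to H^k(\Omega;\mathcal A)\oplus H^{k-n}(\Omega;\mathcal A)\to H_c^{k+1}(\Omega;\mathcal A)\to\cdots,$$

where the first map is the inclusion of the first summand. Thus $H_c^{k+1}\cong H^{k-n}$. Poincaré duality in the oriented (n+2)-manifold Ω now gives

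$$H_i(\Omega;\mathcal A)\cong H^{1-i}(\Omega;\mathcal A)\qquad(i\in\mathbb Z).$$

Taking 𝒜 = ℤ[π₁Ω] and i ≥ 2 shows that Ω is aspherical. Taking i < 0 shows that π₁Ω has cohomological dimension at most one. By the Stallings–Swan theorem it is free. Its abelianization is ℤ, so Ω ≃ S¹. ∎

## 4. Shadows

The following is a localized form of an argument in [DJ]. "Acyclic" means nonempty with trivial reduced Čech cohomology.

**Lemma 4.1.** *Let M be a CAT(κ) polyhedral homology manifold with cells of curvature κ = ±1 and finitely many shapes. For p ≠ x and t ≥ 0, with d(p,x)+t < π if κ = 1, put*

$$E(p,x,t)=\{z: d(x,z)=t,\ d(p,z)=d(p,x)+t\}.$$

*This set is acyclic. It is cell-like if every point of E(p,x,s), 0 ≤ s ≤ t, is regular.*

*Proof.* Induct on dim M. In dimension one the set is a point. In general it depends only on t and the germ of [p,x] at x.

First consider short geodesics in a small cone neighbourhood of a point y with link L. There are two cases.

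If [p,x] is radial at x, its extension is unique unless it reaches y. So E is a point or is homeomorphic to L∖B(v,π) for some v ∈ L. The open ball is contractible and L is a homology manifold with the homology of a sphere, so this complement is acyclic by Alexander duality. If y is regular, it is the complement of an open cell in a sphere by (F4), and hence is cell-like.

Otherwise, every extension misses y and lies in the sector over a geodesic of L of length less than π. Projection identifies E with a set $E_L(p',x',\theta)$, where θ is determined by the two-dimensional picture. The inductive hypothesis applies to L.

Now cover the compact set $\bigcup_{s\le t}E(p,x,s)$ by such neighbourhoods centred at its own points. For a sufficiently fine partition 0 = t₀ < ⋯ < tₖ = t, the geodesic retractions E(p,x,tᵢ₊₁) → E(p,x,tᵢ) have fibres of the kind just considered. Apply the Vietoris–Begle theorem, or (F5) in the regular case. ∎

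Let X be a closed piecewise hyperbolic locally CAT(−1) manifold. Put X̄ = X̃ ∪ ∂X̃ and fix o ∈ X̃. For x ∈ X̄∖{o}, define the *shadow*

$$\operatorname{Sh}(x)=\{\xi\in\partial\tilde X: x\in[o,\xi]\}.$$

It is upper semicontinuous in x, and Sh(ξ) = {ξ} at infinity. For x ∈ X̃ it is the inverse limit of the sets E(o,x,t). So every shadow is acyclic.

For a subset T ⊂ X̃, let Cone(T) be the union of {o} and the segments [o,z], z ∈ T. If Z is the singular set of X̃, then Sh(x) is cell-like whenever x ∉ Cone(Z).

### Proof of Theorem C

Lift a normal bundle of Y to a neighbourhood of Ỹ. This contains a metric neighbourhood N of Ỹ. Sliding along geodesics towards Ỹ shows that N∖Ỹ → X̃∖Ỹ is a homotopy equivalence. It factors through the punctured normal bundle, which is a homotopy circle. By the Z-set property, X̃∖Ỹ ≃ X̄∖Ȳ. Hence each πₖ(X̄∖Ȳ) embeds in πₖS¹.

Take o ∈ Ỹ. The shadows of points of X̄∖Ȳ are cell-like, and they lie in Ω = ∂X̃∖∂Ỹ by convexity. Given f: (Dᵏ⁺¹, Sᵏ) → (X̄∖Ȳ, Ω), an approximate selection of Sh∘f maps Dᵏ⁺¹ into Ω and is close to f on Sᵏ. So πₖΩ → πₖ(X̄∖Ȳ) is injective.

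Since H₁Ω = ℤ, we get Ω ≃ S¹. Theorem A finishes the proof. ∎

### A criterion for sphere boundary

**Proposition 4.2.** *Let X be a closed piecewise hyperbolic locally CAT(−1) topological manifold of dimension d ≥ 6. Suppose the singular set Z ⊂ X̃ has dimension at most one. Suppose also that Z is covered by the interiors of a locally finite family of disjoint compact sets Nⱼ, of uniformly bounded diameter, whose frontiers are simply connected ANRs. Then ∂X̃ ≅ Sᵈ⁻¹.*

*Proof.* Write ∂ = ∂X̃. Fix a metric on X̄, and let δ denote distance to ∂.

**Step 1: generic maps.** Let P be a finite complex of dimension at most two. We modify a map g: P → X̄ in three stages.

First push it slightly into X̃.

Next, redefine it on each g⁻¹(Nⱼ) to take values in the frontier ∂Nⱼ, keeping it unchanged on g⁻¹(∂Nⱼ). This is possible because the domain has dimension at most two and ∂Nⱼ is a simply connected ANR. The image now lies in X̃∖Z, which is locally bi-Lipschitz to ℝᵈ.

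In X̃∖Z, the maps of P that avoid a given compact set of Hausdorff dimension less than d−2 are open and dense. To see density, approximate by Lipschitz maps and use generic translations in charts. The set Cone(Z) is a countable union of Lipschitz images of squares. So, by Baire's theorem, a final small perturbation gives a map g° avoiding Cone(Z).

Then Sh∘g° has cell-like values. The last two stages move points a uniformly bounded distance in X̃. If xᵢ → ξ ∈ ∂ and yᵢ stays at bounded distance from xᵢ, then Sh(yᵢ) → ξ.

Consequently there is a continuous nondecreasing function ω, independent of g, with ω(0) = 0 and the following property. For every η > 0 we can arrange that Sh(g°(p)) lies within ω(δ(g(p)))+η of g(p) for all p.

**Step 2: ∂ is simply connected and LC¹.** Apply (F5) with target X̄. For any η > 0 we get g₁: P → X̄ with

$$\delta(g_1(p))<\eta,\qquad d(g_1(p),g(p))<\omega(\delta(g(p)))+\eta .$$

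Suppose g maps a subcomplex P₀ into ∂. Then g₁ is arbitrarily close to g on P₀. Since X̄ is a compact ANR, an arbitrarily small change makes g₁ = g there.

Iterate, with errors ηᵢ for which Σ(ω(ηᵢ)+ηᵢ) is as small as we please. The maps converge uniformly to a map P → ∂. It agrees with g on P₀, and at p it differs from g by at most ω(δ(g(p))) plus an arbitrarily small error.

Apply this to arcs and discs in X̄, which is contractible and locally contractible. It follows that ∂ is path connected, simply connected and LC¹.

**Step 3: ∂ is an ANR.** For compact A ⊂ X̄∖{o}, put

$$\widehat A=\{(x,\xi):x\in A,\ \xi\in\operatorname{Sh}(x)\}.$$

By Vietoris–Begle, the projection Â → A is an isomorphism on Čech cohomology.

Let A′ ⊂ A be compact neighbourhoods in X̄ of a point of ∂, with A′ contractible in A. The inclusion A′ ∩ ∂ → Sh(A) factors through Â′ → Â, so it is zero on reduced cohomology. The set Sh(A) is small when A is small. Thus ∂ is cohomologically locally connected, and (F6) applies.

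**Step 4: disjoint discs.** Let f, g: D² → ∂. In Step 1 we can also arrange

$$f^\circ(D^2)\cap\operatorname{Cone}(g^\circ(D^2))=\emptyset=g^\circ(D^2)\cap\operatorname{Cone}(f^\circ(D^2)).$$

Indeed, each condition is open on pairs of maps into X̃∖Z. Each is dense because the cone on a Lipschitz disc has Hausdorff dimension at most 3 < d−2.

No ray from o now meets both discs, so their shadows are disjoint compact sets. Approximate selections in the ANR ∂ give disjoint discs arbitrarily close to f and g.

**Step 5: conclusion.** By (F3), ∂ is an ANR homology manifold. As it is a Z-set, X̄ ∪ (∂×[0,1)) is a connected ANR homology manifold [BLW, §§1–2]. This space contains both X̃ and ∂×(0,1) as open subsets, so ι(∂) = 1.

By (F7), ∂ is a manifold. It is a simply connected homology sphere, and hence a sphere by the topological Poincaré theorem. ∎

## 5. A hyperbolic building block

Put d = n+3, and let **b** be a set of d−2 colours. For a manifold with corners Q with coloured facets, $Q_c$ denotes the union of the facets of colour c, and $Q_{\mathbf b}=\bigcap_{b\in\mathbf b}Q_b$. Facets meeting at a point will always have distinct colours.

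**Proposition 5.1.** *There is a compact hyperbolic d-manifold Q with totally geodesic facets meeting at right angles, coloured by* **b** *∪ {aᵢ : i ∈ ℤ/8}, with the following properties.*

1. *$Q_{a_i}$ and $Q_{a_j}$ are disjoint unless j−i ∈ {0, ±1}.*
2. *Every component of $Q_{\mathbf b}$ that meets some $Q_{a_i}$ is a right-angled octagon with sides coloured a₁,…,a₈ in order. At least one such component exists.*
3. *An isometric involution τ fixes the colours in* **b** *and sends aᵢ to aᵢ₊₄. Its fixed set A has codimension two, misses every $Q_{a_i}$, is orthogonal to the other facets it meets, and meets each octagon orthogonally at its centre.*

*Proof.* Let φ = (1+√5)/2 and 𝒪 = ℤ[φ]. On 𝒪ᵈ⁺¹, with basis e₀,…,e_d, take the form

$$q=-\varphi x_0^2+x_1^2+\dots+x_d^2,$$

whose reflection groups were studied by Bugaenko. Its Galois conjugate is positive definite, so Δ = O⁺(q,𝒪) is a cocompact lattice in Isom ℍᵈ.

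Call v ∈ 𝒪ᵈ⁺¹ a *root* if q(v) = 1. Reflections in roots belong to Δ, so the root hyperplanes form a locally finite arrangement.

For roots v and w, the conjugate of ⟨v,w⟩ has absolute value at most 1. If their hyperplanes are distinct and meet, then |⟨v,w⟩| < 1. The field norm of ⟨v,w⟩ is then zero, so the hyperplanes are orthogonal.

Colour each hyperplane by its root modulo 2. Orthogonal roots have different colours. Let **b** consist of the colours of e₃,…,e_d.

**A pentagonal face.** Consider the roots

$$v_1=e_1,\quad v_2=e_2,\quad v_3=-e_0-\varphi e_1,\quad v_4=-\varphi(e_0+e_1+e_2),\quad v_5=-e_0-\varphi e_2 .$$

Cyclically consecutive ones are orthogonal, and the other pairs have product −φ. They bound a regular right-angled pentagon in the plane x₃ = ⋯ = x_d = 0, of side length ℓ with cosh ℓ = φ.

Their colours c₁,…,c₅ are distinct. Hyperplanes with non-consecutive colours cᵢ are disjoint, since φ ≢ 0 mod 2.

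No further root hyperplane meets this pentagon. None can pass through a vertex, where d orthogonal hyperplanes already meet. If $w^\perp$ crossed the interior of side i, then 1 < |⟨w,vᵢ₋₁⟩| < φ. This number would have norm ±1, but the units of 𝒪 are ±φᵏ. So the pentagon is a face of a chamber Π of the arrangement.

**Every edge of Π has length ℓ.** An edge lies on a line cut out by d−1 orthonormal roots. Their orthogonal complement M is a free rank two 𝒪-lattice. After rescaling a basis vector by a unit, its Gram matrix H has determinant −φ. The operator

$$\theta=\begin{pmatrix}0&-1\\1&0\end{pmatrix}H$$

satisfies θ² = φ, ⟨θu,u⟩ = 0 and q(θu) = −φq(u).

Thus M is a fractional ideal of R = ℤ[√φ], an order of discriminant −400 in a quartic field with one complex place. Minkowski's bound gives a nonzero u ∈ M with

$$[M:Ru]\le \frac4\pi\cdot\frac{4!}{4^4}\cdot20<3 .$$

No 𝒪-module has order two, because 𝒪/2 = 𝔽₄. So u, θu is an orthogonal basis of M.

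The values of q on this basis are units with positive conjugates, so they are consecutive powers of −φ. After rescaling, they are 1 and −φ. Hence an element of Δ carries our line to the line x₂ = ⋯ = x_d = 0. That line contains a side of the pentagon. Reflecting in its endpoints shows that the arrangement cuts the whole line into segments of length ℓ.

**An edge coloured b ∪ {cᵢ} has ends coloured cᵢ₋₁ and cᵢ₊₁.** The roots vᵢ₋₁, vᵢ₊₁ form a basis of the orthogonal complement of vᵢ, e₃,…,e_d, since their Gram determinant is a unit. So a root w defining an end of the edge satisfies w ≡ xvᵢ₋₁+yvᵢ₊₁ mod 2 for some x, y ∈ 𝒪.

The value of q modulo 4 depends only on the vector modulo 2. Therefore

$$x^2+y^2-2\varphi xy\equiv1\pmod 4 .$$

Modulo 2 this leaves (x,y) = (1,0), (0,1), (φ,φ²), (φ²,φ). The last two give −2φ−1, which is not 1 modulo 4. So w has colour cᵢ₋₁ or cᵢ₊₁. The two end roots have product ±φ ≢ 1 mod 2, so their colours differ.

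Now take any 2-face of Π coloured **b** that has a side of some colour cᵢ. Walking around its boundary, we see that it is a regular pentagon with sides coloured c₁,…,c₅ in order.

**Construction of Q.** Choose a torsion-free finite-index subgroup of the level two congruence subgroup of Δ. The quotient of Π by its stabilizer in this subgroup is a compact coloured right-angled manifold.

Double it successively along each colour outside **b** ∪ {c₁,…,c₅}. There are finitely many such colours, and their facets miss the pentagons above. Finally, double along c₁ and then along c₂.

The last two doublings join four copies of each pentagon into an octagon. The colours c₃ and c₅ each give two families of facets, and c₄ gives four. Name these families a₁,…,a₈ in cyclic order. Let τ be the product of the last two doubling reflections.

The fixed set of τ is the former intersection of the c₁- and c₂-facets. It misses the c₃-, c₄- and c₅-facets, since non-consecutive colours are disjoint. Properties 1–3 follow. ∎

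## 6. Construction of X

From now on n ≥ 3.

### 6.1 An open book

Let P₀ be the Poincaré homology 3-sphere minus an open ball. Then Σ = ∂(P₀×Dⁿ⁻¹) is a PL homology (n+1)-sphere with fundamental group G = SL₂(𝔽₅). Let F be Σ minus an open PL ball, and choose γ ∈ G of order five.

Dragging the ball around γ gives a PL homeomorphism h of F that fixes ∂F pointwise and induces conjugation by γ.

Let S be the open book with page F, monodromy h² and binding B = ∂F ≅ Sⁿ. It is the double branched cover of the open book with monodromy h. Call the covering involution τ.

Choose eight cyclically ordered pages Fᵢ, i ∈ ℤ/8, with τFᵢ = Fᵢ₊₄. Let Vᵢ be the sector between Fᵢ and Fᵢ₊₁. Thus Vᵢ is F×[0,1] with ∂F×[0,1] collapsed to B.

Triangulate S invariantly with the pages as subcomplexes, and subdivide barycentrically. Colour the vertices by dimension: use **b** for 0,…,n, α for n+1, and β for n+2.

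Each α-vertex w of an odd-numbered page has exactly two β-neighbours. Subdivide these two edges, colour the new vertices α, and recolour w with β.

The triangulation is still flag and τ-invariant, adjacent vertices have different colours, and B, Fᵢ and Vᵢ are full subcomplexes. Even pages now use **b** ∪ {α}, and odd pages use **b** ∪ {β}.

### 6.2 The singular links

With new vertices pᵢ and qᵢ, define

$$L_i=V_i\cup(p_i*F_i)\cup(q_i*F_{i+1})\cup(p_i*q_i*B).$$

Rename α and β in Vᵢ so that Fᵢ uses **b** ∪ {aᵢ} and Fᵢ₊₁ uses **b** ∪ {aᵢ₊₁}. Colour pᵢ with aᵢ₊₁ and qᵢ with aᵢ. Each top simplex of Lᵢ then has one vertex of each colour in

$$I_i=\mathbf b\cup\{a_i,a_{i+1}\}.$$

We need three properties.

- **Lᵢ is flag.** This holds because Vᵢ is flag and Fᵢ, Fᵢ₊₁ are full with intersection B.
- **Lᵢ is a PL manifold except at pᵢ and qᵢ.** The link of each vertex in ∂Vᵢ is a union of two PL balls along their boundaries. The links of pᵢ and qᵢ are Σᵢ and Σᵢ₊₁, where Σᵢ = Fᵢ ∪ cone(B) ≅ Σ.
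- **Lᵢ is simply connected and has the homology of Sⁿ⁺².** The union of the stars of pᵢ and qᵢ is contractible. It meets the acyclic manifold Vᵢ in ∂Vᵢ, and π₁∂Vᵢ → π₁Vᵢ is onto.

### 6.3 Gluing data

Write top(·) for the set of top-dimensional simplices, and put

$$\mathcal C=\operatorname{top}(B)\sqcup\bigsqcup_i\operatorname{top}(F_i)\sqcup\bigsqcup_i\operatorname{top}(V_i).$$

The formula for Lᵢ identifies top(Lᵢ) with

$$\mathcal C_i=\operatorname{top}(B)\sqcup\operatorname{top}(F_i)\sqcup\operatorname{top}(F_{i+1})\sqcup\operatorname{top}(V_i).$$

For c ∈ Iᵢ, let $s_c$ be the involution of 𝒞ᵢ that crosses the facet opposite the vertex of colour c.

These definitions agree on overlaps. For b ∈ **b**, the map $s_b$ is adjacency within each of the seventeen summands of 𝒞. On 𝒞ᵢ₋₁ ∩ 𝒞ᵢ, both definitions of $s_{a_i}$ are adjacency in Σᵢ. Thus $s_b$ is defined everywhere, and $s_{a_i}$ is defined on 𝒞ᵢ₋₁ ∪ 𝒞ᵢ.

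Complete these to involutions of 𝒟 = 𝒞×(ℤ/2)⁸ as follows. Put $s_c(\sigma,\varepsilon)=(s_c\sigma,\varepsilon)$ if $s_c\sigma$ is defined. Otherwise c = aᵢ for some i, and $s_c$ changes only the i-th coordinate of ε. Define

$$X'=(\mathcal D\times Q)/\!\sim,\qquad (\zeta,x)\sim(s_c\zeta,x)\ \text{ for }x\in Q_c .$$

A geodesic triangulation of Q makes X′ a finite piecewise hyperbolic complex.

### 6.4 Links in X′

Let x ∈ Q lie on facets with colour set I. By Proposition 5.1(1), I ⊂ Iᵢ for some i. The link of [ζ,x] is the spherical join

$$S^{d-|I|-1}*L(\zeta,I).$$

Here L(ζ,I) has one all-right spherical simplex for each element of the orbit of ζ under the $s_c$, c ∈ I, and these simplices are glued according to the $s_c$.

For ζ = (σ,ε) and I = Iᵢ, there are three cases.

1. **σ ∈ 𝒞ᵢ.** Then L(ζ,Iᵢ) = Lᵢ.
2. **σ ∈ 𝒞ᵢ₋₁∖𝒞ᵢ.** This set is preserved by the colours **b** ∪ {aᵢ}. It misses 𝒞ᵢ₊₁, because 𝒞ᵢ₋₁ ∩ 𝒞ᵢ₊₁ = top(B). So aᵢ₊₁ only changes ε. Hence L(ζ,Iᵢ) is the suspension of the link in Lᵢ₋₁ of the aᵢ₋₁-vertex of σ. That vertex is not pᵢ₋₁, by its colour, and is not qᵢ₋₁, since σ ∉ 𝒞ᵢ. We get a flag PL sphere. The case σ ∈ 𝒞ᵢ₊₁∖𝒞ᵢ is symmetric.
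3. **σ ∉ 𝒞ᵢ₋₁ ∪ 𝒞ᵢ ∪ 𝒞ᵢ₊₁.** Both aᵢ and aᵢ₊₁ only change ε. We get the double suspension of an edge link in some Lⱼ, which is again a flag PL sphere.

For smaller I, the complex L(ζ,I) is the link in L(ζ,Iᵢ) of a face coloured Iᵢ∖I.

All these complexes are flag. By Gromov's lemma and the link condition [D, Appendix I], X′ is locally CAT(−1). Every link in X′ is a PL sphere, a suspension of Σᵢ, or Lᵢ. So X′ is a topological manifold by (F7).

The set top(B) is a single **b**-orbit. Hence, for each octagon of Q and each ε, the copies indexed by top(B)×{ε} are identified to one octagon in X′. These octagons are embedded and pairwise disjoint. They are locally convex, since their links are join factors joined with simplices.

By the list above and Proposition 5.1(2), **the singular set of X′ is exactly the union of the boundaries of these octagons.**

### 6.5 The involution

Let τ act on 𝒞 through S, on (ℤ/2)⁸ by shifting indices by four, and on Q as in Proposition 5.1. These actions respect the gluing and define an isometric involution of X′.

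A fixed point [(σ,ε),x] must have x ∈ A, so only **b**-gluings occur there. These preserve ε and each summand of 𝒞, whereas τ moves every summand except top(B). Thus the fixed points are exactly those with x ∈ A, σ ∈ top(B) and τε = ε.

At such a point y, the link is a join $S^1*L_y$. The circle has length 2π and is normal to A. The factor $L_y$ is the link in the fixed set. It is the join of a round sphere with a link in B (or with B itself), so it is a PL n-sphere. The involution is antipodal on S¹ and trivial on $L_y$.

Choose an octagon with ε = 0. Let X be the component of X′ containing it, and let Y be the component of the fixed set through its centre. This proves Theorem B(1). By (F4), ∂Ỹ ≅ Sⁿ.

## 7. The boundary of X̃

### 7.1 The boundary is a sphere

Let D ⊂ X̃ be a lift of any of the octagons. It is compact and convex. Denote its sides by Eᵢ and its corners by wᵢ = Eᵢ ∩ Eᵢ₊₁. Let N be its closed r-neighbourhood. Take r small enough that all these neighbourhoods are disjoint and lie in the standard neighbourhoods of the corresponding faces.

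A point of ∂N is determined by its nearest point x ∈ D and a direction at x making angle at least π/2 with D. By §6.4, these directions form:

- B, if x is an interior point;
- Fᵢ, the complement in Σᵢ of the open star of the cone vertex, if x is interior to Eᵢ;
- Vᵢ, the complement in Lᵢ of the open stars of pᵢ and qᵢ, if x = wᵢ.

The normal exponential map therefore gives a homeomorphism

$$\partial N\cong(D\times B)\cup T,\qquad T=\bigcup_i(E_i\times F_i)\cup\bigcup_i(\{w_i\}\times V_i),$$

where both parts are viewed in D×S and meet in ∂D×B.

The space T is homotopy equivalent, relative to ∂D×B, to the mapping torus of h². Thus

$$\pi_1T=G\rtimes_{h^2_*}\langle t\rangle,$$

with t represented by ∂D×{point}. Attaching D×B kills t, so

$$\pi_1\partial N=G/\langle\!\langle[\gamma^2,g]:g\in G\rangle\!\rangle .$$

The normal subgroups of G are 1, {±1} and G. The image of γ² in G/{±1} = A₅ is not central. Hence π₁∂N = 1.

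Proposition 4.2 applies, since d = n+3 ≥ 6. So ∂X̃ ≅ Sⁿ⁺², which completes Theorem B(2).

### 7.2 The knot group is infinitely generated

Now choose D with its centre o on Ỹ. For ξ ∈ ∂X̃, let x(ξ) be the point of D minimizing a Busemann function of ξ. It is unique because horoballs in a CAT(−1) space are strictly convex, and so it depends continuously on ξ.

Let ρ(ξ) ∈ ∂N be the point at distance r along the ray from x(ξ) to ξ. By convexity and the first variation formula, the fibre of ρ over z is the shadow of z seen from its nearest point in D. By §4, **ρ: ∂X̃ → ∂N is onto and has connected fibres.**

Next, a geodesic starting tangent to Ỹ cannot leave Ỹ. Indeed, in $S^1*L_y$, every point at distance at least π from a point of $L_y$ lies in $L_y$. The directions of Ỹ at o are exactly the directions normal to D. Therefore

$$\rho^{-1}(\{o\}\times B)=\partial\tilde Y .$$

Put Ω = ∂X̃∖∂Ỹ and T′ = ∂N∖({o}×B), so that T′ ≃ T. The restriction ρ: Ω → T′ is a closed surjection with connected fibres.

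It follows that ρ is onto on π₁. To see this, lift it to the cover of T′ corresponding to its image subgroup. The lift is constant on fibres, so it descends to a section of that cover. Thus π₁Ω surjects onto the nonabelian group G ⋊ ℤ.

Suppose π₁Ω were finitely generated. Then some compact wedge of loops would carry π₁Ω, and so would each of its translates under π₁Y. By (∗), one translate lies in ρ⁻¹(int D×B), which is an open neighbourhood of ∂Ỹ.

The image of π₁Ω in π₁T′ would then be carried by (int D∖{o})×B, whose fundamental group is ℤ. This contradicts surjectivity onto G ⋊ ℤ.

So π₁Ω is not finitely generated. By Theorem A, ∂Ỹ is wild at every point. This proves Theorem B. ∎
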